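# Sharpness of set-valued dual processes on manifolds with non-negative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownian motion on a compact Riemannian manifold is intertwined with a stochastic mean curvature flow, whose covering time is a strong stationary time. We determine the size of this time when the Ricci curvature is non-negative, with constants depending neither on the manifold nor on its dimension $n$. From any initial set, the flow is absorbed by the total variation mixing time, up to the cutoff window. Hence the covering time is asymptotically optimal for the worst initial set of macroscopic volume. From arbitrarily small sets it is optimal up to a factor $\log\log n$. The method also locates the cutoff geometrically: the mixing time from a point is, up to the window, the last time at which the deterministic mean curvature flow of a set far from the bulk contains this point.

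## 1. Introduction and main results

Strong stationary times go back to Aldous and Diaconis [AD]. For an ergodic Markov process $X$ with invariant law $\mu$, such a time is a randomized stopping time $\tau$ for which $X_\tau$ has law $\mu$ and is independent of $\tau$. It controls the separation discrepancy:
$$\mathfrak s(\mathcal L(X_t),\mu):=\operatorname*{ess\,sup}\Big(1-\frac{d\mathcal L(X_t)}{d\mu}\Big)\le \mathbb P[\tau>t].\tag{1.1}$$
Diaconis and Fill [DF] obtained such times from Markov intertwinings [RP]. They couple $X$ with a set-valued process inside which $X$ is at equilibrium, and wait until the set fills the space. The evolving sets of Morris and Peres [MP] are the best known example.

For Brownian motion on a manifold, Coulibaly-Pasquier and Miclo [CM] identified the dual process as a stochastic mean curvature flow. Arnaudon, Coulibaly-Pasquier and Miclo [ACM1] coupled it with the Brownian motion for as long as it stays smooth. They expected its covering time to give quantitative convergence estimates, and asked how Ricci bounds would enter them. This has been carried out on spaces with many symmetries, such as spheres, projective spaces and flat tori [ACM2, BC, C].

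In general (1.1) is only an upper bound, so one needs to know how much the dual process loses. We answer this question for manifolds with non-negative Ricci curvature.

Throughout, $M$ is a compact connected Riemannian manifold without boundary, of dimension $n\ge2$, with $\mathrm{Ric}\ge0$. We write $\rho$ for its distance, $\mu$ for its normalized volume, and $\mathcal U(A)$ for the uniform law on $A$. The semigroup $P_t=e^{t\Delta/2}$ has kernel $p_t$ with respect to $\mu$, and $t_{\rm rel}$ is the inverse of the spectral gap of $-\Delta/2$. Set
$$d_y(t):=\sup_B|P_t1_B(y)-\mu(B)|,\qquad t_{\rm mix}(y,\varepsilon):=\min\{t:d_y(t)\le\varepsilon\},\qquad t_{\rm mix}:=\sup_y t_{\rm mix}(y,\tfrac14).$$
Classically $t_{\rm rel}\le t_{\rm mix}/\log2$. The letters $C,c$ denote **universal** positive constants, which may change from line to line. Windows are measured by
$$\omega_\varepsilon(t):=\sqrt{t_{\rm rel}\,t\,\log(2/\varepsilon)}+t_{\rm rel}\log(2/\varepsilon),\qquad \omega_\varepsilon:=\omega_\varepsilon(t_{\rm mix}).$$

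Let $A$ be an open set and $w$ a continuous real path with $w_0=0$. We denote by $D^w_t(A)$ the set obtained from $A$ by the motion
$$d\,\partial D_t(y)=\nu(y)\big(dw_t-\tfrac12h(y)\,dt\big),\tag{1.2}$$
where $\nu$ is the outer normal and $h$ is the mean curvature, positive on small spheres. Section 2 defines this flow for all times. For $w=0$ it is the level set mean curvature flow, run at half speed.

When $w$ is a Brownian motion $W$ under $\mathbb P$, we write $D_t:=D^W_t(A)$ and $V_t:=\mu(D_t)$, and define
$$\zeta:=\inf\{t:D_t\in\{\emptyset,M\}\},\qquad \tau:=\inf\{t:D_t=M\}.$$
The volume $V$ is a martingale. For $A\neq\emptyset$, let $\mathbb Q_A$ have density $V_t/\mu(A)$ with respect to $\mathbb P$ up to time $t$. Under $\mathbb Q_A$, the process $D$ extends the dual process of [CM, ACM1] past its singularities. The covering time $\tau$ is then a strong stationary time for the Brownian motion started from $\mathcal U(A)$.

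Our first result says that the flow is absorbed at the mixing time, and that no other construction can do better.

**Theorem 1.1.** *Let $\varepsilon\in(0,1/2]$.*

*(i) For every non-empty open set $A$,*
$$\mathbb P[\zeta>t_{\rm mix}+C\omega_\varepsilon]\le\varepsilon,\qquad \mathbb Q_A[\tau>t_{\rm mix}+C\omega_\varepsilon]\le\varepsilon/\mu(A).$$

*(ii) If $0<t<t_{\rm mix}-C\omega_\varepsilon$, there is an open set $A$ with $\mu(A)>1-\varepsilon$ such that every strong stationary time for the Brownian motion started from $\mathcal U(A)$ exceeds $t$ with probability more than $1-\varepsilon$.*

Along any sequence of manifolds with $t_{\rm rel}=o(t_{\rm mix})$, we have $\omega_\varepsilon=o(t_{\rm mix})$. Over initial sets of volume bounded below, the worst covering time is then optimal including its leading constant.

The second result is uniform over all initial sets, so it covers arbitrarily small balls. Let $t_{\rm coup}$ be the infimum of the times $s$ for which there exist two Brownian motions $Y,Z$ in a common filtration, started from independent uniform points, with $\mathbb P[Y_s=Z_s]\ge3/4$.

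**Theorem 1.2.** *We have*
$$\tfrac14\,t_{\rm mix}\ \le\ \sup_A\mathbb E_{\mathbb Q_A}[\tau]\ \le\ C\min\big\{t_{\rm mix}\log\log(3n),\ t_{\rm mix}+t_{\rm coup}\big\}.$$
*The lower bound holds for any family of strong stationary times.*

We do not know whether the factor $\log\log(3n)$ can always be removed.

The third result involves no noise. For $r>0$ let $[A]_r:=\{y:\rho(y,A)<r\}$, and let $[A]_0:=A$. Put $\kappa:=10\sqrt{t_{\rm rel}}$. Call an open set $A$ **remote** if $\mu([A]_{2\kappa})\le1/2$, and define, with $\sup\emptyset=0$,
$$t_{\rm mcf}(y):=\sup\{t\ge0:\ y\in D^0_t(A)\text{ for some remote }A\}.$$

**Theorem 1.3.** *For every $y\in M$ and $\varepsilon\in(0,1/2]$,*
$$t_{\rm mcf}(y)-C\omega_\varepsilon(t_{\rm mcf}(y))\le t_{\rm mix}(y,1-\varepsilon)\le t_{\rm mix}(y,\varepsilon)\le t_{\rm mcf}(y)+C\omega_\varepsilon(t_{\rm mcf}(y)).$$
*In particular, the longest lifetime of the mean curvature flow of a remote set is $t_{\rm mix}+O(\sqrt{t_{\rm rel}t_{\rm mix}})$.*

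The existence of a total variation cutoff under non-negative curvature is a theorem of Salez [S]; see also [PS1, PS2]. Those results bound the window but do not say where it lies. For reversible chains, the mixing time is described by hitting times of large sets [BHP]. Theorem 1.3 identifies it as the lifetime of a geometric flow.

The usual way to study evolving sets is to follow their volume through the isoperimetric profile [MP]. Profile bounds are not sharp in general [Ko], and we use them only for two preliminary estimates. Our main tool is a comparison between flows driven by *different* paths. Comparing the deterministic flow with a Brownian one converts geometric information into heat kernel estimates, and conversely. Comparing nearby Brownian paths shows that the dual process stores little information about the particle, which leads to Theorem 1.2.

Sections 2 and 3 set up the flow and the coupling in the pathwise form that we need. Theorems 1.1 and 1.3 are proved in Section 4, and Theorem 1.2 in Section 5. Section 6 gives examples. The appendix identifies the flow with the smooth one.

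## 2. Set-valued flows: a pathwise comparison principle

We use two known consequences of $\mathrm{Ric}\ge0$. Let $\Phi$ be the standard normal distribution function. For a Borel set $A$, put $g^t_A:=\sqrt t\,\Phi^{-1}(P_t1_A)$, with values in $[-\infty,\infty]$. The inequalities of Bakry and Ledoux [BL], in the form of [BGL, Corollary 2.2 and (18)], state that
$$g^t_A(y)\ge g_A^t(z)-\rho(y,z),\qquad g^t_{[A]_r}\ge g^t_A+r.\tag{2.1}$$

Next, the Cheeger constant is at least $c\,t_{\rm rel}^{-1/2}$ by the Buser–Ledoux inequality [L], and the power $n/(n-1)$ of the isoperimetric profile is concave [B]. Hence there is a universal $c_0>0$ such that every Borel set $A$ satisfies
$$\liminf_{r\downarrow0}\frac{\mu([A]_r)-\mu(A)}r\ge I(\mu(A)),\qquad I(v):=\frac{c_0}{\sqrt{t_{\rm rel}}}\min(v,1-v)^{1-1/n}.\tag{2.2}$$

Let $\mathcal W$ be the space of continuous real paths started from $0$. Write $w^{(s)}_t:=w_{s+t}-w_s$ and $\|w\|_t:=\max_{[0,t]}|w|$. For $u\in C(M)$, let $[u]_r(y):=\max_{\rho(y,z)\le r}u(z)$, so that $\{[u]_r>b\}=[\{u>b\}]_r$.

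For $\delta>0$ and $a\in\mathbb R$, let $\Theta^a_\delta u(y)$ be the quantile of order $\Phi(a/\sqrt\delta)$ of $u(X_\delta)$, where $X$ is a Brownian motion started from $y$. The support of this law is the interval $u(M)$, so the quantile is unique, and
$$\{\Theta^a_\delta u>b\}=\{g^\delta_{\{u>b\}}>-a\}.\tag{2.3}$$
The operator $\Theta_\delta^a$ preserves order, commutes with continuous non-decreasing functions, and satisfies $\Theta_\delta^{-a}(-u)=-\Theta_\delta^au$. By (2.3) and this symmetry, $\Theta^a_\delta u$ is continuous. Define
$$S^{\delta,w}_tu:=\Theta_\delta^{w_{k\delta}-w_{(k-1)\delta}}\cdots\Theta_\delta^{w_\delta}u,\qquad k=\lfloor t/\delta\rfloor.$$
For Brownian $w$, the level sets perform the evolving set process of [MP] for the kernel $P_\delta$. For $w=0$, they perform the scheme of Merriman, Bence and Osher [MBO].

**Proposition 2.1.** *Along a sequence of dyadic steps $\delta\to0$, the functions $S_t^{\delta,w}u$ converge uniformly to a limit $S^w_tu$. It is jointly continuous in $(t,w,u)$, depends only on $w|_{[0,t]}$, and has the following properties.*

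*(a) $S_0^w$ is the identity and $S^w_{s+t}=S_t^{w^{(s)}}S^w_s$. The map $S^w_t$ preserves order and Lipschitz bounds, commutes with continuous non-decreasing functions, and satisfies $S_t^{-w}(-u)=-S^w_tu$.*

*(b) If $r+w'_s-w_s\ge0$ for all $s\in[0,t]$, then $[S^w_tu]_{r+w'_t-w_t}\le S_t^{w'}[u]_r$.*

*(c) For every $y$, the variable $S^W_tu(y)$ has the law of $u(X_t)$ given $X_0=y$.*

*Proof.* We first check these properties for $S^{\delta,w}$ at times in $\delta\mathbb N$. Property (a) is immediate, except for the Lipschitz bound.

For (b), let $r\ge0$, $r':=r+a'-a\ge0$ and $A:=\{u>b\}$. If $g^\delta_A(z)>-a$ and $\rho(y,z)\le r'$, then (2.1) gives
$$g^\delta_{[A]_r}(y)>-a-r'+r=-a'.$$
By (2.3), this means $[\Theta^a_\delta u]_{r'}\le\Theta_\delta^{a'}[u]_r$, and (b) follows by induction.

Since $\Phi(W_\delta/\sqrt\delta)$ is uniform, $\mathbb E[\varphi(\Theta_\delta^{W_\delta}u)]=P_\delta(\varphi\circ u)$ for every continuous $\varphi$. Induction gives (c).

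Now let $u$ be $1$-Lipschitz, so that $[u]_r\le u+r$. By (b), $S_t^{\delta,w}u$ is $1$-Lipschitz and
$$|S_t^{\delta,w}u-S_t^{\delta,w'}u|\le\|w-w'\|_t.$$
Take $w'=W$, average, and use (c). For $t\in\delta\mathbb N$ this gives
$$|S_t^{\delta,w}u-u|\le\|w\|_t+2\sqrt t+\sup_y\mathbb E_y[\rho(y,X_t)].$$
Together with the flow property, this is a modulus of continuity in time that does not depend on $\delta$.

The operators are contractions for the uniform norm, and Lipschitz functions are dense. So the schemes are asymptotically equicontinuous on the separable space $\mathbb R_+\times\mathcal W\times C(M)\times M$, and the Arzelà–Ascoli theorem gives a convergent subsequence. The properties pass to the limit at dyadic times, and extend to all times by continuity. ∎

For an open set $A$, choose $u\in C(M)$ with $\{u>0\}=A$, and set
$$D^w_t(A):=\{S^w_tu>0\}.$$
This does not depend on $u$. Indeed, if $v$ is another choice, compactness gives $u^+\le\varphi(v^+)$ for some continuous increasing $\varphi$ with $\varphi(0)=0$, and (a) applies.

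The flow is monotone in $A$, fixes $\emptyset$ and $M$, and satisfies $D^w_{s+t}(A)=D_t^{w^{(s)}}(D^w_s(A))$. Properties (b) and (c) become
$$[D^w_t(A)]_{r+w'_t-w_t}\subset D_t^{w'}([A]_r)\qquad\text{if } r+w'-w\ge0\text{ on }[0,t],\tag{2.4}$$
$$\mathbb P[y\in D^W_t(A)]=P_t1_A(y).\tag{2.5}$$
For $w=w'$, (2.4) is a form of the avoidance principle [I]. We will also need that
$$M\setminus D^w_t(A)\subset D_t^{-w}(O)\qquad\text{for every open }O\supset M\setminus A.\tag{2.6}$$
To see this, choose $a>0$ with $\{u<a\}\subset O$. If $S^w_tu(y)\le0$, then $S_t^{-w}(a-u)(y)=a-S^w_tu(y)>0$.

**Remark 2.2.** Appendix A shows that $S$ does not depend on the subsequence, and that $D^W$ agrees with the smooth stochastic flow while the latter exists. That $D^0$ is the level set flow of [I] is the convergence theorem for the scheme of [MBO]; see [E, BG], and [LL] for closed manifolds. This last fact only serves to name $D^0$, and no proof below uses it. In Euclidean space, pathwise solutions of (1.2) are part of the theory of Lions and Souganidis [LS].

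**Lemma 2.3.** *For $t>0$ and $r\ge0$,*
$$\mathbb E\,\mu([D_t]_r)\le\mathbb E\big[V_t\,e^{rW_t/t-r^2/2t}\big],\tag{2.7}$$
$$\mathbb E\big[\mu([D_t]_r)\,e^{-rW_t/t-r^2/2t}\big]\le\mu(A).\tag{2.8}$$

*Proof.* Let $W'_s:=W_s+rs/t$. By (2.4), $[D_t]_r\subset D_t^{W'}(A)$. Both bounds follow from the Cameron–Martin formula, together with $\mathbb E V_t=\mu(A)$ for the second. ∎

Let $(\mathcal F_t)$ be the augmented filtration of $W$.

**Lemma 2.4.** *Almost surely, $t\mapsto1_{D_t}$ is continuous in $L^1(\mu)$. The volume is a martingale, and $dV_t=\varsigma_t\,dW_t$ with $\varsigma_t\ge I(V_t)$ almost everywhere.*

*Proof.* By (2.5) and the strong Markov property, $V_\theta=\mathbb E[V_t|\mathcal F_\theta]$ for every stopping time $\theta\le t$. The process $V$ is predictable. By the section theorem it is therefore indistinguishable from a continuous martingale, which is a stochastic integral.

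For each $y$, the map $t\mapsto1_{D_t}(y)$ is lower semicontinuous. So $\mu(D_t\setminus D_s)\to0$ as $s\to t$, and the continuity of $V$ gives continuity in $L^1$.

Subtract $\mathbb EV_t$ from (2.7), divide by $r$, and let $r\downarrow0$. Fatou's lemma and (2.2) give $\mathbb E[V_tW_t]\ge t\,\mathbb E[I(V_t)]$. By the Markov property, for $s<t$,
$$\mathbb E\Big[\int_s^t\varsigma_q\,dq\,\Big|\,\mathcal F_s\Big]=\mathbb E[V_t(W_t-W_s)|\mathcal F_s]\ge(t-s)\,\mathbb E[I(V_t)|\mathcal F_s].$$
Summing over finer and finer partitions shows that $\varsigma-I(V)$ has a non-negative integral on every set $(s,t]\times E$ with $E\in\mathcal F_s$. Hence it is non-negative almost everywhere. ∎

## 3. Intertwined dual processes: the coupling

Fix a non-empty open set $A$. Under $\mathbb Q_A$, the volume never vanishes, and the conditional law of $W^{(s)}$ given $\mathcal F_s$ is $\mathbb Q_{D_s}$. By Girsanov's theorem, $W$ acquires the drift $\varsigma_t/V_t$. While the flow is smooth, this drift is the ratio of the area of $\partial D_t$ to the volume of $D_t$, so (1.2) becomes equation (2.11) of [ACM1].

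**Proposition 3.1.** *There is a pair $(X,W)$ such that $W$ has law $\mathbb Q_A$, the process $X$ is a Brownian motion in the joint filtration, and*
$$\mathcal L(X_\theta\,|\,\mathcal F_\theta)=\mathcal U(D_\theta)$$
*for every finite $(\mathcal F_t)$-stopping time $\theta$. In particular $\tau$, once known to be finite, is a strong stationary time.*

*Proof.* We apply the construction of [DF] with a dyadic mesh $\delta$. Let $X$ be a Brownian motion started from $\mathcal U(A)$. Suppose $W$ is built up to time $k\delta$, and put $B:=D_{k\delta}$. Draw the next increment $\bar w$ from the Wiener measure on $[0,\delta]$, conditioned on $X_{(k+1)\delta}\in D_\delta^{\bar w}(B)$.

Assume that $X_{k\delta}$ has law $\mathcal U(B)$ given the past of $W$. By (2.5) and the symmetry of $P_\delta$, the pair $(\bar w,X_{(k+1)\delta})$ then has conditional law
$$\mu(B)^{-1}\,1_{\{y\in D_\delta^{\bar w}(B)\}}\,\mathbb P(d\bar w)\,\mu(dy).\tag{3.1}$$
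By induction, $W$ has law $\mathbb Q_A$. Moreover, for $s\in\delta\mathbb N$ and bounded measurable $f=f(X_{[0,s]})$, $g=g(W_{[0,s]})$ and $\varphi$,
$$\mathbb E[g\,\varphi(X_s)]=\mathbb E[g\;\mathcal U(D_s)(\varphi)],\qquad \mathbb E[fg\,\varphi(X_{s+t})]=\mathbb E[fg\,P_t\varphi(X_s)].$$

The laws of $X$ and of $W$ do not depend on $\delta$, so the joint laws have a weak limit point as $\delta\to0$. Because the marginals are fixed, the expectation of any product of a bounded measurable function of $X$ and one of $W$ converges. So the two identities hold in the limit for all dyadic $s$.

They extend to all times, and to stopping times, by approximation from above and Lemma 2.4. Finally, $V_\tau=1$ by continuity, so $X_\tau$ has law $\mu$ and is independent of $\mathcal F_\tau$. ∎

**Remark 3.2.** To start from a point $x$, fix $\delta>0$, draw $\xi$ uniformly in $(0,1)$, and take
$$A:=\{p_\delta(x,\cdot)>\xi\,p_\delta(x,X_\delta)\}.$$
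Given the level $\xi p_\delta(x,X_\delta)$, the point $X_\delta$ is uniform on $A$. The proof above applies to this random initial set. So $\delta+\tau$ is a strong stationary time from $x$, and Theorem 1.2 bounds the mean of $\tau$ uniformly in $\delta$.

## 4. Intertwined dual processes: absorption at the mixing time

We will use the bound $\mathbb P[\max_{[0,t]}W>r]\le e^{-r^2/2t}$ without further mention.

We first recall a concentration estimate of Gromov and Milman [GM]. Apply the Poincaré inequality $\mathrm{Var}_\mu f\le\frac12t_{\rm rel}\,\mu(|\nabla f|^2)$ to $f=\min(\rho(\cdot,B),\kappa)$. It gives
$$\kappa^2\mu(B)\big(1-\mu([B]_\kappa)\big)\le\tfrac12t_{\rm rel}\,\mu([B]_\kappa).$$
Hence, for every open set $B$ and every integer $j\ge0$,
$$\mu([B]_{j\kappa})\le\tfrac12\quad\Longrightarrow\quad\mu(B)\le\tfrac12\,100^{-j}.\tag{4.1}$$

Under the deterministic flow, remote sets retreat from the bulk at linear speed.

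**Lemma 4.1.** *If $A$ is remote, then $[D^0_{j\kappa^2}(A)]_{j\kappa}$ is remote for every integer $j\ge0$.*

*Proof.* By the reflection principle, the event
$$\Big\{\min_{[0,\kappa^2]}W\ge-\kappa,\ \ W_{\kappa^2}\ge2\kappa\Big\}$$
has probability $\Phi(-2)-\Phi(-4)>1/50$. On this event, (2.4) gives
$$[D^0_{\kappa^2}(A)]_{3\kappa}\subset D^W_{\kappa^2}([A]_\kappa).$$
The left side is deterministic. The right side has mean volume $\mu([A]_\kappa)$, which is at most $1/200$ by (4.1). So the left side has volume at most $1/4$, which proves the case $j=1$.

The general case follows by induction, since (2.4) also gives $[D^0_{\kappa^2}(B)]_{j\kappa}\subset D^0_{\kappa^2}([B]_{j\kappa})$. ∎

The next statement shows that mixing forces the deterministic flow to leave.

**Proposition 4.2.** *Let $\varepsilon\in(0,1/2]$ and $t_0:=t_{\rm mix}(y,1-\varepsilon)$. Then $t_{\rm mcf}(y)\le t_0+C\omega_\varepsilon(t_0)$.*

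*Proof.* Put
$$L:=\log(2/\varepsilon),\qquad r:=\sqrt{2(t_0+\kappa^2)L},\qquad j_0:=\lceil r/\kappa\rceil+\lceil L\rceil,$$
so that $j_0\kappa^2\le C\omega_\varepsilon(t_0)$. Suppose that $y\in D^0_{t'}(A)$ for a remote set $A$ and some $t'\ge t_0+j_0\kappa^2$. Write $t'=j\kappa^2+t$ with $j\ge j_0$ and $t_0\le t<t_0+\kappa^2$, and let $B:=D^0_{j\kappa^2}(A)$.

By Lemma 4.1 and (4.1),
$$\mu([B]_r)\le100^{-L}<\varepsilon/2.$$
On the other hand, on the event $\{\min_{[0,t]}W\ge-r\}$, (2.4) gives $y\in D^0_t(B)\subset D^W_t([B]_r)$. By (2.5),
$$P_t1_{[B]_r}(y)\ge1-e^{-r^2/2t}\ge1-\varepsilon/2.$$
Hence $d_y(t)>1-\varepsilon$, which contradicts $t\ge t_0$. ∎

Conversely, once the deterministic flow has left a region, the stochastic flow is trivial there.

**Proposition 4.3.** *Let $K\subset M$ be non-empty, $t>\sup_Kt_{\rm mcf}$ and $\varepsilon\in(0,1/2]$. There is $s\le C\omega_\varepsilon(t)$ such that, for every open set $A$,*
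$$\mathbb E\min(V_s,1-V_s)\le\frac\varepsilon2,\qquad \mathbb P\big[1_{D_{2s+t}}\equiv1_{\{V_s\ge1/2\}}\text{ on }K\big]\ge1-\frac\varepsilon2.$$

*Proof.* *Step 1: the volume polarizes.* As in [MP], consider $f(v):=\sqrt{v(1-v)}$. We have $f''=-1/(4f^3)$, and Lemma 2.4 gives $\varsigma\ge c_0t_{\rm rel}^{-1/2}f(V)^2$. Put $c_1:=c_0^2/8$. By Itô's formula, $e^{c_1s/t_{\rm rel}}f(V_s)$ is a non-negative local supermartingale until $V$ hits $\{0,1\}$, and it vanishes afterwards. Hence
$$\mathbb E f(V_s)\le\tfrac12e^{-c_1s/t_{\rm rel}}.\tag{4.2}$$

*Step 2: small sets become remote and then leave $K$.* Let $B$ be open, $r,s>0$ and $R:=r+2\kappa$. By (2.7), the Cauchy–Schwarz inequality and $V_s^2\le V_s$,
$$\mathbb E\,\mu([D^W_s(B)]_R)\le\sqrt{\mu(B)}\,e^{R^2/2s}.$$
So $[D^W_s(B)]_r$ is remote, except with probability at most $2\sqrt{\mu(B)}\,e^{R^2/2s}$.

If moreover $\max_{[0,t]}W^{(s)}\le r$, then (2.4) gives
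$$D^W_{s+t}(B)\subset D^0_t\big([D^W_s(B)]_r\big),$$
and the right side misses $K$. Therefore
$$\mathbb P[D^W_{s+t}(B)\cap K\ne\emptyset]\le2\sqrt{\mu(B)}\,e^{R^2/2s}+e^{-r^2/2t}.\tag{4.3}$$
By (2.6) and outer regularity, $\mathbb P[K\not\subset D^W_{s+t}(B)]$ obeys the same bound with $1-\mu(B)$ in place of $\mu(B)$.

*Step 3: conclusion.* Apply these bounds to $B=D_s$. Use the first one if $V_s<1/2$ and the second one otherwise. Since $\sqrt{\min(v,1-v)}\le\sqrt2f(v)$, (4.2) shows that the exceptional event in the statement has probability at most
$$\sqrt2\,\exp\Big(\frac{R^2}{2s}-\frac{c_1s}{t_{\rm rel}}\Big)+e^{-r^2/2t}.$$
Choose $r:=\sqrt{2t\log(4/\varepsilon)}$ and $s:=C'\big(R\sqrt{t_{\rm rel}}+t_{\rm rel}\log(2/\varepsilon)\big)$, with $C'$ a large universal constant. Each term is then at most $\varepsilon/4$, and $s\le C\omega_\varepsilon(t)$. The first claim follows from (4.2), because $\min(v,1-v)\le f(v)$. ∎

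*Proof of Theorem 1.3.* The first inequality is trivial if $t_{\rm mix}(y,1-\varepsilon)\ge t_{\rm mcf}(y)$, and otherwise it follows from Proposition 4.2. That proposition also shows that $t_{\rm mcf}(y)$ is finite.

For the last inequality, apply Proposition 4.3 with $K=\{y\}$. By (2.5),
$$\big|P_{2s+t}1_A(y)-\mathbb P[V_s\ge\tfrac12]\big|\le\frac\varepsilon2.$$
We also have
$$\big|\mathbb P[V_s\ge\tfrac12]-\mu(A)\big|\le\mathbb E\min(V_s,1-V_s)\le\frac\varepsilon2.$$
Open sets suffice to compute the total variation distance, so $d_y(2s+t)\le\varepsilon$. Now let $t\downarrow t_{\rm mcf}(y)$.

Finally, put $t^*:=\sup_yt_{\rm mcf}(y)$, which is the longest lifetime of a remote set. Proposition 4.2 with $\varepsilon=1/2$ gives $t^*\le t_{\rm mix}+C\omega_{1/2}\le Ct_{\rm mix}$. The inequality just proved, with $\varepsilon=1/4$, then gives $t_{\rm mix}\le t^*+C\omega_{1/4}$. Hence
$$|t^*-t_{\rm mix}|\le C\sqrt{t_{\rm rel}t_{\rm mix}}.\tag{4.4}$$
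∎

*Proof of Theorem 1.1.* Proposition 4.3 with $K=M$, together with (4.4), gives the bound on $\zeta$. On $\{\zeta\le t<\tau\}$ we have $V_t=0$. So
$$\mathbb Q_A[\tau>t]=\frac{\mathbb E[V_t;\tau>t]}{\mu(A)}\le\frac{\mathbb P[\zeta>t]}{\mu(A)},$$
which completes (i).

For (ii), fix $y$ and $t>0$, and let $A:=\{p_t(y,\cdot)<1\}$. Then $\mu(A)-P_t1_A(y)=d_y(t)$. The law $\mathcal U(A)P_t$ has the continuous density $P_t1_A/\mu(A)$. Therefore
$$\mu(A)\ge d_y(t),\qquad\mathfrak s(\mathcal U(A)P_t,\mu)\ge d_y(t).\tag{4.5}$$
If $t<t_{\rm mix}-C\omega_\varepsilon$, then Theorem 1.3 and (4.4) provide a point $y$ with $d_y(t)>1-\varepsilon$. We conclude by (1.1). ∎

## 5. Intertwined dual processes: starting from a small set

For a non-empty open set $A$, we write $\mathbb Q=\mathbb Q_A$ and study
$$F(t):=\mathbb E_{\mathbb Q}\Big[\log\frac1{V_t}\Big]=\frac1{\mu(A)}\,\mathbb E\Big[V_t\log\frac1{V_t}\Big].$$
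This function is non-increasing, by concavity.

**Lemma 5.1.** *Whatever $A$ is, $F(t_{\rm rel})\le Cn\log n$.*

*Proof.* Itô's formula for $v\log(1/v)$, with localization and Fatou's lemma, gives
$$F(t)-F(s)\le-\frac12\int_s^t\mathbb E_{\mathbb Q}[(\varsigma_q/V_q)^2]\,dq.$$
By Lemma 2.4, $(\varsigma/V)^2\ge c_0^2t_{\rm rel}^{-1}(V^{-2/n}-2)$, since the right side is non-positive when $V>1/2$.

As long as $F\ge n$, Jensen's inequality thus gives $F'\le-c_0^2e^{2F/n}/(4t_{\rm rel})$ almost everywhere. Equivalently, the non-decreasing function $e^{-2F/n}$ has derivative at least $c_0^2/(2nt_{\rm rel})$. So either $F(t_{\rm rel})\le n$, or $e^{-2F(t_{\rm rel})/n}\ge c_0^2/(2n)$. ∎

Put $T:=2t_{\rm mix}$. The next bound is contained in [S]. We include a short proof.

**Lemma 5.2.** *For every initial law, the density $f$ of $X_T$ satisfies $\mu(f\log f)\le C$.*

*Proof.* By convexity, we may start from a point $x$. Let $t:=t_{\rm mix}$, and let $B$ satisfy $0<2\mu(B)=\Phi(-a)$ with $a>0$. The set $E:=\{P_t1_B\le2\mu(B)\}$ has volume at least $1/2$. Hence $P_t1_E(x)\ge1/4>\Phi(-1)$.

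Take $r:=\sqrt t\,(a+1)/2$. By (2.1),
$$P_t1_B\le\Phi\big(\tfrac{1-a}2\big)\ \text{ on }[E]_r,\qquad 1-P_t1_{[E]_r}(x)\le\Phi\big(\tfrac{1-a}2\big).$$
So $P_T1_B(x)\le2\Phi(\frac{1-a}2)\le C\mu(B)^{1/5}$. With $B=\{f>e^m\}$, this gives $\mathbb P[\log f(X_T)>m]\le Ce^{-m/5}$. Integrate over $m>0$. ∎

We now come to the main estimate. At time $2T$ the particle is mixed, so $D_{2T}$ can only be small if the path $W$ carries much information about the particle. By (2.4), a coarse description of $W$ nearly determines the flow, and such a description takes few values.

**Proposition 5.3.** *With $\ell:=\log(1/\mu(A))$, we have $F(2T)\le C(1+\ell^{2/3})$.*

*Proof.* Since $F\le\ell$, we may assume $\ell\ge1$. Put
$$N:=\lceil\ell^{2/3}\rceil,\qquad r:=2\sqrt{T\ell/N},\qquad R:=3r\le6\sqrt T\,\ell^{1/6},\qquad t_i:=iT/N.$$

*Step 1: coding the path.* Call $w$ *calm* if $|w_s-w_{t_i}|\le r$ for all $i<N$ and all $s\in[t_i,t_{i+1}]$. Then
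$$\mathbb P[W\text{ is not calm}]\le2Ne^{-2\ell}.\tag{5.1}$$
Let $J(w):=(\lfloor w_{t_i}/r\rfloor)_{i\le N}$ if $w$ is calm, and $J(w):=\dagger$ otherwise. The map $J$ takes at most $3^N+1\le4^N$ values. Two calm paths with the same code are within distance $R$ of each other on $[0,T]$.

Fix a non-empty open set $B$. Define $G_\dagger:=M$ and, for the other codes,
$$G_j:=\bigcup_{w:\,J(w)=j}D^w_T(B).$$
By (2.4), $G_{J(w)}\subset D^w_T([B]_R)$ for every calm $w$. Write $v:=\mu(D^W_T(B))$, $v':=\mu(D^W_T([B]_R))\ge v$ and $J:=J(W)$. Considering calm and non-calm paths separately, we get
$$\log\frac1v\le\log\frac1{\mu(G_J)}+\log\frac{v'}v+1_{\{W\text{ not calm}\}}\log\frac1v.\tag{5.2}$$

*Step 2: the first two terms.* Let $(W,Y)$ have the law (3.1), with $\delta=T$. Then $W$ has law $\mathbb Q_B$, the point $Y$ has density $f=P_T1_B/\mu(B)$, and $Y\in G_J$. Hence
$$\mathbb E\Big[\frac1{f(Y)\,\mu(G_J)}\Big]\le\sum_{j:\,G_j\ne\emptyset}\mathbb E\Big[\frac{1_{G_j}(Y)}{f(Y)\,\mu(G_j)}\Big]\le4^N.$$
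By Jensen's inequality and Lemma 5.2,
$$\mathbb E_{\mathbb Q_B}\Big[\log\frac1{\mu(G_J)}\Big]\le C+N\log4.$$
Next, $\mathbb E_{\mathbb Q_B}[v'/v]\le\mathbb E[v']/\mu(B)=\mu([B]_R)/\mu(B)$. So the second term of (5.2) has $\mathbb Q_B$-mean at most $\log(\mu([B]_R)/\mu(B))$.

*Step 3: applying this at time $T$.* Take $B=D_T$ and use the Markov property under $\mathbb Q$. We obtain
$$F(2T)\le C+N\log4+\mathbb E_{\mathbb Q}\Big[\log\frac{\mu([D_T]_R)}{V_T}\Big]+e^\ell\,\mathbb E\Big[1_{\{W^{(T)}\text{ not calm}\}}V_{2T}\log\frac1{V_{2T}}\Big].$$
By (5.1), the last term is at most $2Ne^{-\ell}\le C$.

For the remaining expectation, (2.8) gives
$$\mathbb E_{\mathbb Q}\Big[\frac{\mu([D_T]_R)}{V_T}\,e^{-RW_T/T-R^2/2T}\Big]\le1.$$
Since $\mathbb Q\le e^\ell\,\mathbb P$, we have $\mathbb E_{\mathbb Q}[e^{aW_T}]\le e^{\ell+a^2T/2}$ for all $a>0$. Hence $\mathbb E_{\mathbb Q}[W_T]\le\sqrt{2T\ell}$. By Jensen's inequality,
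$$\mathbb E_{\mathbb Q}\Big[\log\frac{\mu([D_T]_R)}{V_T}\Big]\le R\sqrt{\frac{2\ell}T}+\frac{R^2}{2T}\le C\ell^{2/3}.$$
∎

The other bound of Theorem 1.2 holds because the dual process dominates every co-adapted coupling.

**Proposition 5.4.** *Let $Y,Z$ be Brownian motions in a common filtration, started from independent uniform points. Then $\mathbb E[V_t^2]\ge\mathbb P[Y_t\in A,\ Z_t\in A]$.*

*Proof.* Let $u\in C(M)$ with $0\le u\le1_A$. Put $u_k:=S^{\delta,W}_{k\delta}u$ and $m_k(y,z):=\mathbb E\min(u_k(y),u_k(z))$.

Given $u_k$, the pair $(u_{k+1}(y),u_{k+1}(z))$ is the quantile coupling of the images of $P_\delta(y,\cdot)$ and $P_\delta(z,\cdot)$ under $u_k$. The quantile coupling maximizes the mean of the minimum. Therefore $m_{k+1}(y,z)\ge\int m_k\,d\gamma$ for every coupling $\gamma$ of $P_\delta(y,\cdot)$ and $P_\delta(z,\cdot)$.

By induction, $\mathbb E\,m_k(Y_0,Z_0)\ge\mathbb E\,m_0(Y_{k\delta},Z_{k\delta})$. Let $\delta\to0$ and use $S^W_tu\le1_{D_t}$. This gives
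$$\mathbb E[V_t^2]\ge\mathbb E\min(u(Y_t),u(Z_t)).$$
Finally let $u\uparrow1_A$. ∎

*Proof of Theorem 1.2.* The lower bound follows from (4.5) and (1.1), because for $t<t_{\rm mix}$ some $y$ has $d_y(t)>1/4$.

For the upper bounds, suppose that for some time $t_1$ and some universal $a\in(0,1)$,
$$\mathbb Q_A[V_{t_1}\ge a]\ge\tfrac13\qquad\text{for all non-empty open }A.\tag{5.3}$$
Theorem 1.1 with $\varepsilon=a/2$ then gives $\mathbb Q_A[\tau\le t_1+Ct_{\rm mix}]\ge1/6$ for all $A$. By the Markov property, $\mathbb E_{\mathbb Q_A}[\tau]\le6(t_1+Ct_{\rm mix})$. It remains to prove (5.3) for two values of $t_1$.

First, Proposition 5.3, the Markov property and Jensen's inequality give
$$F(t+2T)\le C\big(1+F(t)^{2/3}\big).$$
The right side is at most $F(t)^{3/4}$ whenever $F(t)$ exceeds a universal constant $\ell_*>1$. Starting from Lemma 5.1, we reach $F\le\ell_*$ after at most $C\log\log(3n)$ such steps. By Markov's inequality, (5.3) holds with $a=e^{-2\ell_*}$ and $t_1=Ct_{\rm mix}\log\log(3n)$.

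Second, take $Y,Z$ and $s$ as in the definition of $t_{\rm coup}$. On the event $\{Y_s=Z_s\}$, let them move together after time $s$. Put $t_1:=s+t_{\rm mix}$ and $g(y):=\mathbb P[Y_s=Z_s\,|\,Y_s=y]$. Let $f$ be the density of $\mathcal U(A)P_{t_{\rm mix}}$. By Proposition 5.4,
$$\mathbb E_{\mathbb Q_A}[V_{t_1}]=\frac{\mathbb E[V_{t_1}^2]}{\mu(A)}\ge\mu(gf)\ge\mu(g)-\frac14\ge\frac12.$$
So (5.3) holds with $a=1/4$. ∎

## 6. Some examples

**6.1. Spheres.** On the unit sphere $\mathbb S^n$ we have $t_{\rm rel}=2/n$. For large $n$, a polar cap is remote when the latitude $\vartheta$ of its boundary is at least $2\kappa=20\sqrt{2/n}$. Under $D^0$, this latitude solves $\dot\vartheta=\frac{n-1}2\tan\vartheta$. So the largest remote cap lives for a time
$$\frac2{n-1}\log\frac1{\sin2\kappa}=\frac{\log n+O(1)}n.$$
This is the known total variation cutoff time [SC]. From a point, the covering time is asymptotically twice as large [ACM2, BC]. The leading constant of Theorem 1.1 therefore cannot hold for small initial sets.

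**6.2. Diameter.** Kendall's mirror coupling [Ke] bounds both $t_{\rm coup}$ and $t_{\rm mix}$ by $C\operatorname{diam}(M)^2$. So $\mathbb E_{\mathbb Q_A}[\tau]\le C\operatorname{diam}(M)^2$, for every initial set and in every dimension.

**6.3. Negative curvature.** The curvature assumption cannot simply be dropped from Theorem 1.3. Consider a surface of revolution whose profile decays exponentially over a long interval, and then has one small bulge before closing. Its spectral gap stays bounded below, so the part beyond the neck is remote once the interval is long enough. That part is bounded by a closed geodesic, and the mean curvature flow never moves it.

## Appendix A. Identification with the smooth flow

**Proposition A.1.** *The limit $S$ does not depend on the subsequence. For Lipschitz $u$, the process $u_t:=S^W_tu$ solves*
$$du_t=\tfrac12\Delta u_t\,dt+|\nabla u_t|\,dW_t\tag{A.1}$$
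*in the sense of distributions. Let $(C_t)$ be an adapted smooth solution of (1.2), driven by $W$ and started from $A$. Then, until its lifetime, $C_t=D_t$ up to $\mu$-null sets.*

*Proof.* *Step 1: the equation.* Let $(e_j)$ be an orthonormal basis of $L^2(\mu)$ with $-\frac12\Delta e_j=\lambda_je_j$. Proposition 2.1 gives
$$\mathbb E[u_t|\mathcal F_s]=P_{t-s}u_s,\qquad \mathbb E\|u_t\|_2^2=\|u\|_2^2.$$
By the first identity and martingale representation,
$$d\mu(e_ju_t)=-\lambda_j\,\mu(e_ju_t)\,dt+\sigma^j_t\,dW_t.$$
Apply Itô's formula to the squares, sum over $j$, and use the second identity. It follows that $\sigma:=\sum_j\sigma^je_j$ is square integrable, with
$$\mathbb E\int_0^t\|\sigma_s\|_2^2\,ds=\mathbb E\int_0^t\|\nabla u_s\|_2^2\,ds.\tag{A.2}$$
Moreover $du_t=\frac12\Delta u_t\,dt+\sigma_t\,dW_t$.

Let $k\ge0$ be smooth. As in Lemma 2.3, property (b) gives
$$\mathbb E\,\mu(k\,[u_t]_r)\le\mathbb E\big[\mu(ku_t)\,e^{rW_t/t-r^2/2t}\big].$$
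Let $r\downarrow0$, using $([u_t]_r-u_t)/r\to|\nabla u_t|$ almost everywhere. With the Markov property, we obtain
$$\mathbb E\Big[\int_s^t\mu(k\sigma_q)\,dq\,\Big|\,\mathcal F_s\Big]\ge(t-s)\,\mathbb E\big[\mu(k|\nabla u_t|)\,\big|\,\mathcal F_s\big]-O\big((t-s)^{3/2}\big).$$
The map $t\mapsto\mu(k|\nabla u_t|)$ is lower semicontinuous. Summing over partitions as in Lemma 2.4 therefore gives $\sigma\ge|\nabla u|$. By (A.2) there is equality, which proves (A.1).

*Step 2: comparison with other solutions.* Let $v$ be a bounded adapted solution of (A.1) up to a stopping time $\theta$. We allow $|\nabla v_t|$ to be the total variation measure of $v_t$, provided its mass is bounded. For $\eta>0$, Itô's formula in the basis $(e_j)$ shows that $\mu(u_t\,P_\eta v_t)$ is a martingale plus the time integral of
$$-\mu\big(\langle\nabla u_t,\nabla P_\eta v_t\rangle\big)+\mu\big(|\nabla u_t|\,P_\eta|\nabla v_t|\big).$$
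This is non-negative, by the Bakry–Émery bound $|\nabla P_\eta v|\le P_\eta|\nabla v|$. Letting $\eta\downarrow0$ gives
$$\mathbb E\,\mu(u_{t\wedge\theta}\,v_{t\wedge\theta})\ge\mu(u_0v_0).\tag{A.3}$$

*Step 3: uniqueness.* Let $v$ come from another subsequence, with $v_0=u$. Both processes preserve the mean square norm, so (A.3) gives $u_t=v_t$ almost surely. The two limits are continuous in $(w,u)$ and the Wiener measure has full support. So they coincide.

*Step 4: smooth flows.* By [ACM1, Proposition 2.9] and the divergence theorem, $v_t=1_{C_t}$ solves (A.1). Stop it at a time $\theta$ before its lifetime, up to which its perimeter is bounded. Take Lipschitz functions $0\le u\uparrow1_A$, so that $u_t\le1_{D_t}$. Then (A.3) gives
$$\mathbb E\,\mu(C_{t\wedge\theta}\cap D_{t\wedge\theta})\ge\mu(A)=\mathbb E\,\mu(C_{t\wedge\theta})=\mathbb E\,\mu(D_{t\wedge\theta}).$$
Hence the two sets agree up to a null set. ∎
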